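# A direct proof of the relation between the two kinds of completeness of a random locally convex module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that a random locally convex module with the countable concatenation property is complete under the $(\varepsilon,\lambda)$-topology exactly when it is complete under the locally $L^0$-convex topology. We prove this theorem in full generality, directly from the definitions. The argument needs no completion, no essential infimum, no comparison of closures, and not even the completeness of $L^0$. Its tools are the triangle inequality and the countable subadditivity of probability. We also give a short, independent proof of Guo's representation of the random conjugate space of $L^p_{\mathcal F}(S)$.

**Keywords.** Random locally convex modules; $(\varepsilon,\lambda)$-topology; locally $L^0$-convex topology; countable concatenation property; completeness; random conjugate spaces

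**Contents**

1. Introduction, preliminaries and an outline of the proof
2. The two kinds of completeness
3. The random conjugate space of $L^p_{\mathcal F}(S)$
4. Some further remarks on the earlier proofs

## 1. Introduction, preliminaries and an outline of the proof

### 1.0. Introduction

A random locally convex module carries two natural topologies. The $(\varepsilon,\lambda)$-topology $\mathcal T_{\varepsilon,\lambda}$ describes convergence in probability. The locally $L^0$-convex topology $\mathcal T_c$ of Filipović, Kupper and Vogelpoth [2] describes almost sure approximation within any prescribed random radius.

Guo [5] connected the two theories through the countable concatenation property. His completeness theorem [5, Theorem 3.28] says that a module with this property is complete under one topology if and only if it is complete under the other. It is the result that allows theorems on complete modules to pass from one theory to the other. We follow the numbering of the 2009 preprint; in the journal version it is Theorem 3.18.

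The proof in [5] embeds the module in its $\mathcal T_{\varepsilon,\lambda}$-completion and shows, using the random distance from a point to a set, that its two closures there agree. The paper remarks that a direct proof seems difficult even for random normed modules. The shortest proof known to us is that of Guo, Zhang, Wang and Yang [7, Theorems 2.12 and 2.13], written for random metric spaces, and it follows the same route. See [6] for a recent survey. For order convergence there are older analogues, due to Veksler and Geiler [11] for vector lattices and to Kusraev [9, Theorem 2.2.3] for lattice-normed spaces.

Our main purpose is to give a direct proof, which occupies Section 2. Section 3 is independent of it and treats the main new duality result of [5], its Theorem 4.8. Section 4 compares the arguments with the earlier ones and identifies the ideas we have borrowed.

### 1.1. The two kinds of topologies

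Let $(\Omega,\mathcal F,P)$ be a probability space and let $K$ be $\mathbb R$ or $\mathbb C$. We write $L^0(\mathcal F,K)$ for the algebra of equivalence classes of $K$-valued random variables. Its nonnegative elements form $L^0_+$, and its a.s. strictly positive elements form $L^0_{++}$. The class of the indicator of $A$ is $\tilde I_A$. Events such as $[\xi>1]$, and inequalities on them, are understood up to null sets.

An *$L^0$-seminorm* on an $L^0(\mathcal F,K)$-module $E$ is a map $u:E\to L^0_+$ satisfying $u(\xi x)=|\xi|u(x)$ and $u(x+y)\le u(x)+u(y)$. A *random locally convex module* is a pair $(E,\mathcal P)$, where $\mathcal P$ is a family of $L^0$-seminorms whose only common zero is the null element $\theta$. If $\mathcal P$ has one member, $E$ is a *random normed module*, or *RN module*.

For a finite nonempty $Q\subset\mathcal P$, let $\|\cdot\|_Q$ be the maximum of its members. The two topologies have the following local bases at $\theta$:

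$$
\begin{aligned}
\mathcal T_{\varepsilon,\lambda}:&\quad \{x: P[\|x\|_Q>\varepsilon]<\lambda\}, &&\varepsilon,\lambda\in(0,\infty);\\
\mathcal T_c:&\quad \{x:\|x\|_Q\le\varepsilon\}, &&\varepsilon\in L^0_{++}.
\end{aligned}
$$

A subset of $E$ is *complete* if every Cauchy net in it converges to one of its points.

**Definition 1.1 ([5]).** A subset $G\subset E$ has the *countable concatenation property* if, for every sequence $(x_n)$ in $G$ and every countable measurable partition $(A_n)$ of $\Omega$, some $x\in G$ satisfies $\tilde I_{A_n}x=\tilde I_{A_n}x_n$ for all $n$. We write $x=\sum_n\tilde I_{A_n}x_n$.

In this situation $u(z-x)=u(z-x_n)$ on $A_n$, for every $z\in E$ and every $L^0$-seminorm $u$.

### 1.2. A common notation and an outline of the proof

Let $\mathcal D$ be the set of all $L^0$-seminorms $\xi\|\cdot\|_Q$ with $\xi\in L^0_{++}$. It is directed upwards under the pointwise order and is closed under multiplication by positive constants. For $u\in\mathcal D$ put

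$$m_u(x)=P[u(x)>1].$$

These real numbers describe both topologies:

**(a)** The sets $\{x:m_u(x)=0\}$, with $u\in\mathcal D$, form a local base of $\mathcal T_c$.

**(b)** The sets $\{x:m_u(x)<\lambda\}$, with $u\in\mathcal D$ and $\lambda>0$, form a local base of $\mathcal T_{\varepsilon,\lambda}$.

For (a), take $\xi=1/\varepsilon$. In (b), constant $\xi$ give the defining base. A general $\xi$ still gives a neighborhood, because $m_u(x)\le P[\xi>t]+P[\|x\|_Q>1/t]$ and the first term is less than $\lambda/2$ for large real $t$.

Clearly $m_u(-x)=m_u(x)$. The triangle inequality gives

$$
m_u(x+y)\le m_v(x)+m_w(y)\qquad\text{whenever } v,w\ge 2u. \tag{1.1}
$$

Given a $\mathcal T_{\varepsilon,\lambda}$-Cauchy net $(x_\alpha)$, we first fix a single $u$ and find a point $y_u$ with $m_u(x_\alpha-y_u)\to0$. This takes one concatenation and no completeness assumption. Inequality (1.1) then forces $(y_u)_{u\in\mathcal D}$ to be $\mathcal T_c$-Cauchy, and its limit is the limit of $(x_\alpha)$.

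## 2. The two kinds of completeness

The main result is the following. With $G=E$, parts (1) and (2) are [5, Theorem 3.28]. Part (3) is [5, Example 3.7].

**Theorem 2.1.** *Let $(E,\mathcal P)$ be a random locally convex module over $K$ with base $(\Omega,\mathcal F,P)$, and let $G\subset E$.*

1. *If $G$ is $\mathcal T_{\varepsilon,\lambda}$-complete, then it is $\mathcal T_c$-complete.*
2. *If $G$ is $\mathcal T_c$-complete and has the countable concatenation property, then it is $\mathcal T_{\varepsilon,\lambda}$-complete.*
3. *If $E$ is $\mathcal T_{\varepsilon,\lambda}$-complete, then it has the countable concatenation property.*

The substantial assertion is (2), for which we need one lemma.

**Lemma 2.2.** *Let $G\subset E$ have the countable concatenation property, let $(x_\alpha)$ be a $\mathcal T_{\varepsilon,\lambda}$-Cauchy net in $G$, and let $u\in\mathcal D$. Then there is $y_u\in G$ with $m_u(x_\alpha-y_u)\to0$.*

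**Proof.** By (b), applied to $2^nu$, there are indices $\alpha_1\le\alpha_2\le\cdots$ such that the points $z_n=x_{\alpha_n}$ satisfy

$$
P[u(x_\alpha-z_n)>2^{-n}]\le2^{-n}\qquad\text{for all }\alpha\ge\alpha_n. \tag{2.1}
$$

The events

$$D_n=\bigcap_{k\ge n}[u(z_{k+1}-z_k)\le2^{-k}]$$

increase, and $P(D_n^c)\le2^{1-n}$ by (2.1). Hence the sets $A_n=D_n\setminus D_{n-1}$, where $D_0=\emptyset$, partition $\Omega$ up to a null set. Put $y_u=\sum_n\tilde I_{A_n}z_n\in G$.

On each $A_j$ with $j\le n$,

$$u(z_n-y_u)=u(z_n-z_j)\le\sum_{k=j}^{n-1}2^{-k}\le1-2^{-n}.$$

Thus $u(z_n-y_u)\le 1-2^{-n}$ on $D_n$, and for $\alpha\ge\alpha_n$ we obtain

$$m_u(x_\alpha-y_u)\le P(D_n^c)+P[u(x_\alpha-z_n)>2^{-n}]\le3\cdot2^{-n}.\qquad\square$$

**Proof of Theorem 2.1(2).** Let $(x_\alpha)$ be a $\mathcal T_{\varepsilon,\lambda}$-Cauchy net in $G$, and choose $y_u$ for each $u\in\mathcal D$ by Lemma 2.2. If $v,w\ge2u$, then (1.1) gives

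$$m_u(y_v-y_w)\le m_v(y_v-x_\alpha)+m_w(x_\alpha-y_w)\longrightarrow0.$$

The left side does not depend on $\alpha$, so it is zero. By (a), the net $(y_u)_{u\in\mathcal D}$ is $\mathcal T_c$-Cauchy. Let $y\in G$ be its $\mathcal T_c$-limit.

Given $u$, choose $v\ge2u$ with $m_{2u}(y_v-y)=0$. By (1.1) again,

$$m_u(x_\alpha-y)\le m_v(x_\alpha-y_v)\longrightarrow0.$$

So $x_\alpha\to y$ in $\mathcal T_{\varepsilon,\lambda}$, by (b). $\square$

The other two parts have standard proofs, which we write in the present notation.

**Proof of Theorem 2.1(1).** A $\mathcal T_c$-Cauchy net $(x_\alpha)$ in $G$ is $\mathcal T_{\varepsilon,\lambda}$-Cauchy, so it has a $\mathcal T_{\varepsilon,\lambda}$-limit $x\in G$. Given $u$, choose $\alpha_0$ such that $m_{2u}(x_\alpha-x_\beta)=0$ for $\alpha,\beta\ge\alpha_0$. For these indices (1.1) gives $m_u(x_\alpha-x)\le m_{2u}(x_\beta-x)$. Taking the limit in $\beta$, we get $m_u(x_\alpha-x)=0$ for all $\alpha\ge\alpha_0$. $\square$

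**Proof of Theorem 2.1(3).** Given $(x_n)$ and a partition $(A_n)$, put $s_n=\sum_{k\le n}\tilde I_{A_k}x_k$. For $l\ge n$ we have $m_u(s_l-s_n)\le\sum_{k>n}P(A_k)$, so $(s_n)$ has a $\mathcal T_{\varepsilon,\lambda}$-limit $x$. For $n\ge k$,

$$m_u\big(\tilde I_{A_k}(x-x_k)\big)=m_u\big(\tilde I_{A_k}(x-s_n)\big)\le m_u(x-s_n)\longrightarrow0.$$

Taking for $u$ arbitrarily large multiples of the members of $\mathcal P$ shows that $\tilde I_{A_k}(x-x_k)=\theta$. $\square$

**Remark 2.3.** The equality of the two closures of a set $G$ with the countable concatenation property [5, Theorem 3.18] also follows from Lemma 2.2. If $x_\alpha\in G$ and $x_\alpha\to x$ in $\mathcal T_{\varepsilon,\lambda}$, then

$$m_u(x-y_{2u})\le m_{2u}(x-x_\alpha)+m_{2u}(x_\alpha-y_{2u})\longrightarrow0$$

for every $u$. Hence $x$ lies in the $\mathcal T_c$-closure of $G$. The reverse inclusion holds because $\mathcal T_c$ is finer.

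**Remark 2.4.** Parts (1) and (2) do not need the linear structure. In a random metric space $(X,d)$, a concatenation of $(z_n)$ along $(A_n)$ is a point $y$ with $d(y,z_n)=0$ on $A_n$. The triangle inequality gives $d(z,y)=d(z,z_n)$ on $A_n$ for every $z$. Replacing $u(x-y)$ throughout by $\xi\,d(x,y)$, with $\xi\in L^0_{++}$, therefore proves [7, Theorem 2.13] as well.

## 3. The random conjugate space of $L^p_{\mathcal F}(S)$

Let $(S,\|\cdot\|)$ be an RN module over $K$ with base $(\Omega,\mathcal E,P)$, and let $\mathcal F\subset\mathcal E$ be a sub-$\sigma$-algebra. Neither completeness nor the concatenation property is assumed. The *random conjugate space* $S^*$ consists of the module homomorphisms $f:S\to L^0(\mathcal E,K)$ for which some $\xi\in L^0_+(\mathcal E)$ satisfies $|f(x)|\le\xi\|x\|$ for all $x$. The least such $\xi$ is $\|f\|$.

For $\xi\in L^0_+(\mathcal E)$ put $|||\xi|||_r=\mathbb E[\xi^r\mid\mathcal F]^{1/r}$ if $1\le r<\infty$. Let $|||\xi|||_\infty$ be the least extended-valued $\mathcal F$-measurable majorant of $\xi$. For $x\in S$, let $|||x|||_r$ denote this quantity for $\xi=\|x\|$. The elements for which it is a.s. finite form an RN module $L^r_{\mathcal F}(S)$ with base $(\Omega,\mathcal F,P)$. As usual, $\mathbb E[\eta\mid\mathcal F]$ is defined whenever $\mathbb E[|\eta|\mid\mathcal F]$ is a.s. finite.

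The next theorem is [5, Theorem 4.8]. For $S=L^0(\mathcal E,\mathbb R)$ the representation goes back to Kupper and Vogelpoth [8].

**Theorem 3.1.** *Let $1\le p<\infty$ and $1/p+1/q=1$. The formula $T_f(x)=\mathbb E[f(x)\mid\mathcal F]$ defines a random-norm preserving module isomorphism $T$ from $L^q_{\mathcal F}(S^*)$ onto $(L^p_{\mathcal F}(S))^*$.*

Besides the basic properties of conditional expectation, we use two classical facts (see [1]):

- A finite $K$-valued measure that is absolutely continuous with respect to $P$ has a unique integrable density.
- An upward directed family of random variables contains a sequence increasing a.s. to its essential supremum.

The conditional Hölder inequality shows that $T$ is a well-defined module homomorphism and that

$$\|T_f\|\le|||f|||_q. \tag{3.1}$$

Surjectivity and the reverse inequality will both come from the following lemma.

**Lemma 3.2.** *Every $\Phi\in(L^p_{\mathcal F}(S))^*$ equals $T_f$ for some $f\in S^*$ with $|||f|||_q\le\|\Phi\|$.*

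**Proof.** After dividing $\Phi$ by $1+\|\Phi\|$, we may assume that $c:=\|\Phi\|\le1$.

*Construction of $f$.* Let $S_b=\{x\in S:\|x\|\in L^\infty(\mathcal E)\}$. For $x\in S_b$, Jensen's inequality gives $\mathbb E|\Phi(x)|\le(\mathbb E\|x\|^p)^{1/p}$. The additive set function $A\mapsto\mathbb E\,\Phi(\tilde I_Ax)$ on $\mathcal E$ is therefore bounded in modulus by a constant times $P(A)^{1/p}$. So it is an absolutely continuous measure. Its density $f(x)$ is the unique element of $L^1(\mathcal E)$ such that

$$\mathbb E[\xi f(x)]=\mathbb E\,\Phi(\xi x)\qquad\text{for all }\xi\in L^\infty(\mathcal E).$$

By uniqueness, $f$ is $L^\infty(\mathcal E)$-linear on $S_b$. Taking $\xi=\tilde I_A$ with $A\in\mathcal F$ gives

$$\Phi(x)=\mathbb E[f(x)\mid\mathcal F]\qquad(x\in S_b). \tag{3.2}$$

Extend $f$ to $S$ by $f(x)=\eta^{-1}f(\eta x)$, where $\eta\in L^0_{++}(\mathcal E)$ is bounded and $\eta x\in S_b$. For example, $\eta=(1+\|x\|)^{-1}$ will do. The choice is immaterial, since $\eta'f(\eta x)=\eta f(\eta'x)$.

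Using a common $\eta$ for two vectors shows that the extension is additive. For $\xi\in L^0(\mathcal E,K)$, choose $\eta$ so that $\eta\xi$ is also bounded. Then $f(\xi x)=\eta^{-2}f(\eta\xi\cdot\eta x)=\xi f(x)$. Thus $f$ is a module homomorphism.

*The norm of $f$.* Let $h$ be the essential supremum of $\{|f(x)|:\|x\|\le1\}$. This family is directed upwards, since two vectors can be pasted along the event where one gives the larger value. After multiplying by random scalars of modulus one, we obtain $x_n$ with $\|x_n\|\le1$ and $0\le f(x_n)\uparrow h$. Applying (3.2) to $\xi x_n$ and using monotone convergence gives

$$\mathbb E[\xi h\mid\mathcal F]\le c\,|||\xi|||_p\qquad(0\le\xi\in L^\infty(\mathcal E)). \tag{3.3}$$

The choice $\xi=1$ shows that $h$ is integrable. Since $|f(x)|\le h(\|x\|+1/n)$ for all $n$, we have $f\in S^*$ and $\|f\|\le h$.

If $p=1$, take $\xi=\tilde I_{[h>c]}$ in (3.3). This gives $\mathbb E(h-c)^+\le0$, so $h\le c$.

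If $p>1$, take $\xi=(h\wedge n)^{q-1}$. The bounded random variable $t_n=\mathbb E[(h\wedge n)^q\mid\mathcal F]$ then satisfies $t_n\le c\,t_n^{1/p}$, so $t_n^{1/q}\le c$. Letting $n\to\infty$ gives $|||h|||_q\le c$.

In both cases $|||f|||_q\le c$.

*The identity $\Phi=T_f$.* By (3.2), $\Phi-T_f$ vanishes on $S_b$. For $x\in L^p_{\mathcal F}(S)$, (3.1) and conditional dominated convergence therefore give

$$|\Phi(x)-T_f(x)|\le2c\,|||\tilde I_{[\|x\|>n]}x|||_p\longrightarrow0\quad\text{a.s.}\qquad\square$$

**Proof of Theorem 3.1.** Suppose that $T_f=0$. Given $x\in S$, put

$$x'=\frac{\overline{f(x)}}{(1+|f(x)|^2)(1+\|x\|)}\,x.$$

Then $\|x'\|\le1$, $0\le f(x')\le1$ and $\mathbb E[f(x')\mid\mathcal F]=0$. Hence $f(x')=0$, and so $f(x)=0$. Thus $T$ is injective.

By Lemma 3.2, $T$ is surjective. Applying that lemma to $\Phi=T_f$ and using injectivity gives $|||f|||_q\le\|T_f\|$. Together with (3.1), this proves the theorem. $\square$

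## 4. Some further remarks on the earlier proofs

The proofs of the completeness theorem in [5] and [7] rest on three ingredients:

1. The $\mathcal T_{\varepsilon,\lambda}$-completion, with the random seminorms or the random metric extended to it by means of the completeness of $L^0$.
2. The random distance from a point to a set. This is an essential infimum, and a directedness argument is used to approach it along a monotone sequence.
3. The theorem that the two closures of a set with the countable concatenation property coincide.

The proof of Theorem 2.1 neither uses nor reconstructs these ingredients. Apart from the one limit supplied by the completeness hypothesis, it takes only limits of real numbers. It also handles arbitrary nets and arbitrary families of seminorms without a reduction to the metrizable case.

The individual devices in Lemma 2.2 are old. The rapidly Cauchy subsequence and the Borel–Cantelli estimate come from F. Riesz's treatment of convergence in measure. Concatenation along the differences of an increasing sequence of events is used in [5, Lemma 3.17], following [2], and again in [7]. Evaluating a sequence at random indices to obtain a $\mathcal T_c$-Cauchy net is familiar from conditional analysis; see, for example, [10].

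The saving comes from the choice of events. In [5] and [7] they record the distance to a limit point, which must therefore be supplied beforehand by a completion. Our events $D_n$ record only the increments of a sequence drawn from the given net, so they can be defined before any limit is known to exist.

The proof of Theorem 3.1 in [5] assumes the Banach space duality $(L^p(S))'\cong L^q(S^*)$ of [4]. It applies that duality on countably many pieces of $\Omega$, once for the isometry and once for surjectivity. Lemma 3.2 obtains both at once, and the Banach space duality becomes the special case $\mathcal F=\{\emptyset,\Omega\}$. The Radon–Nikodým construction is the classical one for $L^p$, used for normed modules in [3, Section 1.2]. The increasing norming sequence appears in the conditional setting in [12, Lemma 4.2], where surjectivity is still deduced from an unconditional duality theorem. Our contribution in Section 3 is only to combine these two devices so that no earlier duality theorem is needed.
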